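\documentclass{article}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\bj}{\mathbf j}
\newcommand{\bk}{\mathbf k}
\newcommand{\TT}{\mathbb T}

\begin{document}
\title{Non-intersecting paths in a hexagon:\\ a short proof of the bulk limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short self-contained proof of Gorin's theorem that uniformly random lozenge tilings of a
hexagon converge locally to an extension of the discrete sine process. We write the inverse
Kasteleyn matrix as a single integral of a product of three matrix elements of $SU(2)$ and pass to
the limit under the integral sign.
\end{abstract}

\section*{Introduction}

This paper concerns the uniform measure on lozenge tilings of a hexagon or, equivalently, on
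collections of non-intersecting lattice paths joining two of its opposite sides. The sites visited
by the paths form a random subset of $\mathbb Z^2$. Gorin \cite{Gor} proved that near any interior
point of a growing hexagon this subset converges to the determinantal process with kernel
$$
 K(x,s;y,t)=\frac1{2\pi i}\int_{e^{-i\phi}}^{e^{i\phi}}(1+cw)^{t-s}w^{x-y-1}\,dw ,
$$
where $c$ and $\phi$ are explicit functions of the point (see Theorem 1). Up to the particle--hole
involution and a change of coordinates, this is the kernel of Okounkov and Reshetikhin \cite{OR}.
Our aim is to prove the theorem by elementary means.

The proof in \cite{Gor} starts from the extended Hahn kernel of Johansson \cite{Joh}. It uses a
determinant evaluation, several identities for the Hahn polynomials, the Eynard--Mehta theorem, and
the method of Borodin and Olshanski \cite{BO}, which rests on strong resolvent convergence. The
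case of one time moment had been treated by Riemann--Hilbert analysis in \cite{BKMM}. Petrov
\cite{Pet} gave another proof, valid for a larger class of polygons. He obtains a double contour
integral for the kernel from an Eynard--Mehta type theorem and a $q$-deformation, and then performs
a saddle point analysis. Aggarwal \cite{Agg} proved universality of the local statistics in the
liquid region of general domains, by a much longer argument.

Our starting point is an observation of Kuperberg \cite{Kup}, who used it for enumeration: a
Kasteleyn matrix $M$ of the hexagon is a block of the raising operator in a tensor product of three
irreducible representations of $\mathfrak{sl}_2$. We show, in a few lines, that
$$
 M^{-1}(\bj,\bk)=2\int_0^{\pi/2}
 d^{\,n_1}_{j_1k_1}(\theta)\,d^{\,n_2}_{j_2k_2}(\theta)\,d^{\,n_3}_{j_3k_3}(\theta)\cos\theta\,d\theta ,
$$
where the three factors are matrix elements of a rotation in the three representations. Other
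expressions for the inverse Kasteleyn matrix of the hexagon are given in \cite{BGR,Pet,Gil}; we have
not found this one in the literature. In the bulk limit each factor becomes a Bessel function, and
the integral becomes a Fourier coefficient of $1/(\alpha_1z_1+\alpha_2z_2+\alpha_3z_3)$. A
geometric series turns that coefficient into $K$.

The argument is special to the hexagon. In return, it needs none of the tools used in the earlier
proofs listed above, and it makes no distinction between the liquid region, the frozen regions and
the curve separating them. The only facts about special functions that we take for granted are the
elementary properties \eqref{bessel} of $J_0$.

Section 1 describes the model and Kuperberg's matrix. In Section 2 we express the correlation
functions through $M^{-1}$ and prove the integral formula. The limit theorem is stated and proved
in Section 3, and Section 4 contains comments on the answer.

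\section{The model and its Kasteleyn matrix}

\subsection{Paths and matchings}

Fix positive integers $N,T$ and an integer $S$ with $0\le S\le T$. In the plane $(t,x)$ consider
collections of $N$ non-intersecting paths with steps $(1,0)$ and $(1,1)$, which join $(0,m)$ to
$(T,S+m)$ for $m=0,\dots,N-1$. We choose a collection uniformly at random and call a site
\emph{occupied} if it lies on one of the paths. All occupied sites belong to the hexagon
$$
 \Lambda=\{(t,x)\in\mathbb Z^2:\ 0\le t\le T,\quad 0\le x\le S+N-1,\quad S-T\le x-t\le N-1\}.
$$
Its columns $t=0$ and $t=T$ consist exactly of the initial and the final points of the paths. Let
$\Lambda^-$ be $\Lambda$ without the last column, and $\Lambda^+$ be $\Lambda$ without the first one.

Send each occupied site of $\Lambda^-$ to the next site of its path, and each unoccupied site to
itself. This gives a bijection $\sigma:\Lambda^-\to\Lambda^+$ such that
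$$
 \sigma(t,x)\in\{(t+1,x),\ (t+1,x+1),\ (t,x)\}.
$$
We call such bijections \emph{matchings}. Conversely, the sites not fixed by a matching form $N$
disjoint paths from the first column to the last one, and disjoint paths keep their order. So
collections of paths are in one-to-one correspondence with matchings.

It is convenient to use three coordinates. Put
$$
 n_1=T-S+N-1,\qquad n_2=S+N-1,\qquad n_3=T-1,
$$
and for a site $p=(t,x)$ define
$$
 p^-=(t+N-1-x,\ x,\ T-1-t),\qquad p^+=(t+N-1-x,\ x,\ T-t).
$$
The map $p\mapsto p^\pm$ identifies $\Lambda^\pm$ with the set of integer triples
$\bj=(j_1,j_2,j_3)$ such that
\begin{equation}\label{slices}
 0\le j_l\le n_l,\qquad \sum_{l=1}^3(2j_l-n_l)=\pm1 .
\end{equation}
The three options for $\sigma(p)$ say that $\sigma(p)^+$ is obtained from $p^-$ by adding $1$ to
the first, the second or the third coordinate, respectively.

\subsection{Kuperberg's matrix}

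On the space $\mathbb R^{n+1}$ with orthonormal basis $e_0,\dots,e_n$ define operators
$$
 Ee_m=a_{m+1}e_{m+1},\qquad Fe_m=a_me_{m-1},\qquad He_m=(2m-n)e_m,
$$
where $a_m=\sqrt{m(n+1-m)}$; note that $a_0=a_{n+1}=0$. Then $F$ is the transpose of $E$, and
\begin{equation}\label{sl2}
 [H,E]=2E,\qquad [H,F]=-2F,\qquad [E,F]=H .
\end{equation}
On $V=\mathbb R^{n_1+1}\otimes\mathbb R^{n_2+1}\otimes\mathbb R^{n_3+1}$ we write $E$ for
$E\otimes1\otimes1+1\otimes E\otimes1+1\otimes1\otimes E$, and likewise for $F$ and $H$. The
relations \eqref{sl2} remain true. Let $V_h\subset V$ be the eigenspace of $H$ with eigenvalue $h$.
Then $E$ maps $V_h$ to $V_{h+2}$, and $F$ maps $V_h$ to $V_{h-2}$. By \eqref{slices}, the standard
basis of $V_{\pm1}$ is indexed by the triples $p^\pm$, $p\in\Lambda^\pm$. Denote by $M$ the matrix of
$$
 E:V_{-1}\to V_1
$$
in these bases. The entry $M(\bk,\bj)$ is non-zero exactly when $\bk$ is obtained from $\bj$ by
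adding $1$ to one coordinate. Hence the non-zero terms of $\det M$ correspond to matchings.

\begin{lemma}[Kuperberg \cite{Kup}]\label{flat}
All non-zero terms in the expansion of $\det M$ are equal. In particular, $M$ is invertible.
\end{lemma}

\begin{proof}
Let $g(\bj)=\prod_{l=1}^3\prod_{m=1}^{j_l}\sqrt{m(n_l+1-m)}$. Every non-zero entry $M(\bk,\bj)$
equals $g(\bk)/g(\bj)$, so the product of the entries along a matching does not depend on the
matching. To compare the signs, identify $\Lambda^+$ with $\Lambda^-$ by gluing $(T,S+m)$ to
$(0,m)$. Every matching becomes a permutation with $N$ cycles of length $T$, all other points being
fixed. Its sign is therefore $(-1)^{N(T-1)}$.
\end{proof}

\section{The correlation kernel}

\subsection{Determinantal property}

The next statement is a form of Kenyon's formula for local statistics \cite{Ken}.

\begin{proposition}\label{det}
Distinct sites $p_1,\dots,p_m\in\Lambda^-\cap\Lambda^+$ are all occupied with probability
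$\det[L(p_a,p_b)]_{a,b=1}^m$, where
$$
 L(p,q)=\delta_{pq}-M(p^+,p^-)\,M^{-1}(q^-,p^+).
$$
\end{proposition}

\begin{proof}
Let $M_0$ be obtained from $M$ by keeping the $m$ entries $M(p_a^+,p_a^-)$ and replacing all others
by zero. The non-zero terms of $\det(M-M_0)$ correspond to the matchings that fix none of the
$p_a$. By Lemma \ref{flat} the probability equals $\det(M-M_0)/\det M=\det(1-M^{-1}M_0)$. The
matrix $M^{-1}M_0$ vanishes outside the columns $p_a^-$, and its $(p_b^-,p_a^-)$ entry is
$M^{-1}(p_b^-,p_a^+)M(p_a^+,p_a^-)$.
\end{proof}

\subsection{Inverting the Kasteleyn matrix}

Consider the orthogonal operators $R(\theta)=\exp(\theta(F-E))$. On $\mathbb R^{n+1}$ their matrix
elements
$$
 d^{\,n}_{jk}(\theta)=(e_j,R(\theta)e_k)
$$
are the Wigner $d$-functions of the angle $2\theta$, up to sign conventions. On $V$ the operator
$R(\theta)$ is the tensor product of three such operators.

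By \eqref{sl2} we have $[F-E,H]=2(E+F)$ and $[F-E,E+F]=-2H$, whence
$$
 R(\theta)HR(\theta)^{-1}=\cos2\theta\,H+\sin2\theta\,(E+F).
$$
Thus, in either space, if $Hf=hf$, then the vector $\xi=R(\theta)f$ satisfies
\begin{equation}\label{two}
 \sin2\theta\,(E+F)\xi=(h-\cos2\theta\,H)\xi,\qquad (F-E)\xi=\xi' ,
\end{equation}
where the prime denotes the derivative in $\theta$.

\begin{proposition}\label{inverse}
For $\bj=q^-$ and $\bk=p^+$, where $q\in\Lambda^-$ and $p\in\Lambda^+$,
\begin{equation}\label{formula}
 M^{-1}(\bj,\bk)=2\int_0^{\pi/2}\prod_{l=1}^3d^{\,n_l}_{j_lk_l}(\theta)\,\cos\theta\,d\theta .
\end{equation}
\end{proposition}

\begin{proof}
Take $f\in V_1$, and let $\xi_h$ be the component of $\xi=R(\theta)f$ in $V_h$. The
$V_1$-components of the equations \eqref{two}, the first of them divided by $2\sin\theta$, are
$$
 \cos\theta\,(E\xi_{-1}+F\xi_3)=\sin\theta\,\xi_1,\qquad F\xi_3-E\xi_{-1}=\xi_1' .
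$$
Eliminating $F\xi_3$ gives $(\cos\theta\,\xi_1)'=-2\cos\theta\,E\xi_{-1}$. Integrate this over
$[0,\pi/2]$. Since $\xi_1(0)=f$, we get
$$
 f=M\Bigl(2\int_0^{\pi/2}\xi_{-1}(\theta)\cos\theta\,d\theta\Bigr).
$$
For $f=e_{k_1}\otimes e_{k_2}\otimes e_{k_3}$ this is \eqref{formula}.
\end{proof}

\section{Passing to the limit}

\subsection{The limit theorem}

Fix proportions $\tilde S,\tilde T,\tilde N$ and a point $(\tilde t,\tilde x)$ inside the
corresponding hexagon. Being inside means that the following six numbers are positive:
$$
 \begin{array}{lll}
 u_1=\tilde t+\tilde N-\tilde x,&u_2=\tilde x,&u_3=\tilde T-\tilde t,\\[2pt]
 v_1=\tilde T-\tilde t-\tilde S+\tilde x,\quad&v_2=\tilde S+\tilde N-\tilde x,\quad&v_3=\tilde t.
 \end{array}
$$
Define
$$
 c=\sqrt{\frac{u_2v_2}{u_1v_1}},\qquad
 D=\frac{-\tilde N(\tilde N+\tilde T)+u_1v_2+u_2v_1}{2\sqrt{u_1v_1u_2v_2}} ,
$$
and let $\phi=\arccos D$, with the convention that $\phi=0$ for $D>1$ and $\phi=\pi$ for $D<-1$.

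\begin{theorem}[Gorin {\cite[Theorem 1]{Gor}}]
Let $\rho\to\infty$, and let the integers $S,T,N,t_0,x_0$ satisfy
$$
 (S,T,N,t_0,x_0)=\rho\,(\tilde S,\tilde T,\tilde N,\tilde t,\tilde x)+o(\rho).
$$
Then the set of occupied sites, with the origin moved to $(t_0,x_0)$, converges in distribution,
together with all its correlation functions, to a point process on $\mathbb Z^2$. This process is
determinantal, with the translation-invariant kernel
$$
 K(x,s;y,t)=\frac1{2\pi i}\int_{e^{-i\phi}}^{e^{i\phi}}(1+cw)^{t-s}w^{x-y-1}\,dw .
$$
For $s\ge t$ the contour is the right arc $\{e^{i\tau}:|\tau|\le\phi\}$, run counterclockwise. For
$s<t$ it is the complementary left arc, run clockwise.
\end{theorem}

Put $\alpha_l=\sqrt{u_lv_l}$. From
$(u_1+u_2)(v_1+v_2)=(\tilde t+\tilde N)(\tilde T-\tilde t+\tilde N)=\alpha_3^2+\tilde N(\tilde N+\tilde T)$
we get
$$
 c=\frac{\alpha_2}{\alpha_1},\qquad D=\frac{\alpha_3^2-\alpha_1^2-\alpha_2^2}{2\alpha_1\alpha_2}.
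$$
Consequently,
\begin{equation}\label{arc}
 |\alpha_1+\alpha_2w|^2-\alpha_3^2=2\alpha_1\alpha_2(\operatorname{Re}w-D)\qquad\text{for }|w|=1.
\end{equation}

Below $\TT$ is the unit circle, and $\mu$ is the uniform probability measure on $\TT$ or on a power
of it. The Bessel functions are defined by
$J_\nu(r)=\int_\TT z^\nu e^{-ir\operatorname{Im}z}\,d\mu(z)$, $\nu\in\mathbb Z$. Recall that
\begin{equation}\label{bessel}
 J_0'=-J_1,\qquad J_0(0)=1,\qquad |J_0|\le1,\qquad \lim_{r\to\infty}J_0(r)=0 .
\end{equation}

We first study one factor of the integrand in \eqref{formula}, then the integral, and finally the
kernel $L$.

\subsection{One factor}

Parts (a) and (b) of the next lemma are classical (see \cite{Vil}): they are the contraction of
$SU(2)$ to the group of motions of the plane and a case of Schur orthogonality. For (c) and (d) we
telescope a Tur\'an determinant, a standard device for three-term recurrences (cf.\ \cite{DN}).

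\begin{lemma}\label{factor}
Let $n,j,k$ depend on $\rho$ so that $j/\rho\to u>0$, $(n-j)/\rho\to v>0$, and $k-j=\nu$ is fixed.
Write $d=d^{\,n}_{jk}$ and $\alpha=\sqrt{uv}$. Then $|d|\le1$, and
\begin{itemize}
\item[\rm(a)] $d(r/\rho)\to J_\nu(2\alpha r)$ for every $r\ge0$;
\item[\rm(b)] $\int_0^{\pi/2}d(\theta)^2\sin2\theta\,d\theta=1/(n+1)$.
\end{itemize}
Moreover, there are $C>0$ and $\delta\in(0,\pi/4)$ such that, for all large $\rho$,
\begin{itemize}
\item[\rm(c)] $d(\theta)^2\le C(\rho\theta)^{-1}$ for $0<\theta\le\delta$;
\item[\rm(d)] $d(\theta)^2\le C(\rho\sin2\theta)^{-1/3}$ for $0<\theta<\pi/2$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The operators $(F-E)/\rho$ are uniformly bounded and tridiagonal, and $a_m/\rho\to\alpha$ when
$m-j$ is fixed. So we may pass to the limit term by term in the series for
$(e_j,\exp(r(F-E)/\rho)e_k)$. The effect is to replace $e_{j+m}$ by $z^m\in L^2(\TT,\mu)$, and
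$(F-E)/\rho$ by multiplication by $\alpha(z^{-1}-z)=-2i\alpha\operatorname{Im}z$. This gives
$J_\nu(2\alpha r)$.

For the other parts let $0<\theta<\pi/2$, put $\psi_m=d^{\,n}_{mk}(\theta)$, and set
$\psi_{-1}=\psi_{n+1}=0$. Then $\sum_m\psi_m^2=1$, and the equations \eqref{two} read
\begin{equation}\label{rec}
 a_{m+1}\psi_{m+1}+a_m\psi_{m-1}=\lambda_m\psi_m,\qquad
 a_{m+1}\psi_{m+1}-a_m\psi_{m-1}=\psi_m' ,
\end{equation}
where
$$
 \lambda_m=\frac{2k-n-(2m-n)\cos2\theta}{\sin2\theta},\qquad
 \lambda_{m+1}-\lambda_m=-2\cot2\theta .
$$

(b) For $1\le m\le n$ the equations \eqref{rec} give $\psi_m'=\lambda_m\psi_m-2a_m\psi_{m-1}$ and
$\psi_{m-1}'=2a_m\psi_m-\lambda_{m-1}\psi_{m-1}$. Therefore
$$
 (\psi_{m-1}\psi_m\sin2\theta)'=2a_m(\psi_m^2-\psi_{m-1}^2)\sin2\theta .
$$
It follows that the $n+1$ integrals $\int_0^{\pi/2}\psi_m^2\sin2\theta\,d\theta$ are equal. Their
sum is $1$.

(c) Consider
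$$
 Q_m=a_m^2\psi_m^2-a_ma_{m+1}\psi_{m-1}\psi_{m+1}
    =a_m^2(\psi_{m-1}^2+\psi_m^2)-\lambda_ma_m\psi_{m-1}\psi_m .
$$
Using the second expression for $Q_{m+1}$, the first one for $Q_m$, and \eqref{rec}, we find
$$
 Q_{m+1}-Q_m=(n-2m)\psi_m^2+2a_{m+1}\psi_m\psi_{m+1}\cot2\theta .
$$
Since $Q_0=0$, $2a_{m+1}\le n+1$ and $\sum_m|\psi_m\psi_{m+1}|\le1$, summation yields
\begin{equation}\label{turan}
 |Q_m|\le n+(n+1)|\cot2\theta|\le\frac{2n+1}{\sin2\theta},\qquad 0\le m\le n.
\end{equation}
Now $\lambda_j=(2j-n)\tan\theta+2\nu/\sin2\theta$, while $a_j\sim\alpha\rho$. Hence there are
constants $r_0$ and $\delta\in(0,\pi/4)$ such that, for large $\rho$, we have $|\lambda_j|\le a_j$
whenever $r_0/\rho\le\theta\le\delta$. Completing the square, we obtain for these $\theta$
$$
 Q_j=\bigl(a_j\psi_{j-1}-\tfrac12\lambda_j\psi_j\bigr)^2+\bigl(a_j^2-\tfrac14\lambda_j^2\bigr)\psi_j^2
 \ge\tfrac34a_j^2\psi_j^2 ,
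$$
and (c) follows from \eqref{turan}. For $\theta<r_0/\rho$ it follows from $|d|\le1$.

(d) Put $\kappa=\rho\sin2\theta\le\rho$. Uniformly in $|m-j|\le\rho^{1/3}$ we have
$a_m\sim\alpha\rho$ and $a_{m+1}/a_m=1+O(1/\rho)$. For these $m$, dividing \eqref{turan} by $a_m^2$
gives, with a constant $C_1$,
$$
 \psi_m^2\le\psi_{m-1}\psi_{m+1}+\frac{C_1}\kappa
 \le\frac{\psi_{m-1}^2+\psi_{m+1}^2}2+\frac{C_1}\kappa .
$$
In other words, the sequence $\psi_m^2+C_1(m-j)^2/\kappa$ is convex in this range. So its value at
$m=j$ is at most its average over $|m-j|\le\ell$, where $\ell=\lfloor\kappa^{1/3}\rfloor$:
$$
 \psi_j^2\le\frac1{2\ell+1}+\frac{C_1\ell^2}\kappa\le(1+C_1)\kappa^{-1/3}.
$$
This proves (d).
\end{proof}

\subsection{The limit of the inverse matrix}

Fix $s,x,t,y\in\mathbb Z$ and take the sites
$$
 p=(t_0+s,\,x_0+x),\qquad q=(t_0+t,\,x_0+y).
$$
For large $\rho$ they belong to $\Lambda^-\cap\Lambda^+$. The triples $\bj=q^-$ and $\bk=p^+$
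satisfy $j_l/\rho\to u_l$, $(n_l-j_l)/\rho\to v_l$ and
$$
 \bk-\bj=(\nu_1,\nu_2,\nu_3)=(s-t-x+y,\ x-y,\ t-s+1),\qquad \nu_1+\nu_2+\nu_3=1 .
$$
For $z\in\TT^3$ write $z^\nu=z_1^{\nu_1}z_2^{\nu_2}z_3^{\nu_3}$ and
$P=P(z)=\alpha_1z_1+\alpha_2z_2+\alpha_3z_3$.

\begin{proposition}\label{limit}
The function $1/P$ is integrable on $\TT^3$, and
$$
 \lim_{\rho\to\infty}\rho\,M^{-1}(q^-,p^+)=2\int_0^\infty\prod_{l=1}^3J_{\nu_l}(2\alpha_lr)\,dr
 =\int_{\TT^3}\frac{z^\nu}{P(z)}\,d\mu(z).
$$
\end{proposition}

\begin{proof}
Lemma \ref{factor} applies to the three factors in \eqref{formula}, with common $C$ and $\delta$.
Multiply \eqref{formula} by $\rho$, and split the integral at the points $\delta$ and
$\pi/2-\rho^{-2/3}$.

On the first interval substitute $\theta=r/\rho$. By (c) the integrand is bounded by
$\min(1,(C/r)^{3/2})$. By (a) and dominated convergence, this part tends to the stated integral of
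Bessel functions, which converges absolutely.

On the second interval $\cos\theta\le\sin2\theta/(2\sin\delta)$. By (d) one factor is uniformly
$O(\rho^{-1/18})$. By (b) and the Cauchy--Schwarz inequality, the absolute value of the product of
the other two has integral $O(1/\rho)$ against $\sin2\theta\,d\theta$. So this part is
$O(\rho^{-1/18})$.

On the third interval $\cos\theta\le\rho^{-2/3}$, so this part is at most $2\rho^{-1/3}$ in absolute
value. The first equality is proved.

To see that $1/P$ is integrable, we may set $z_1=1$. Put $A=\alpha_1+\alpha_2z_2$ and
$\tau=\arg z_3-\arg A$. Then $|P|=\bigl||A|+\alpha_3e^{i\tau}\bigr|$ is at least as large as each of
$\bigl||A|-\alpha_3\bigr|$ and $\alpha_3|\sin\tau|$. Hence
$$
 |P|^{-1}\le\bigl||A|-\alpha_3\bigr|^{-1/3}\,|\alpha_3\sin\tau|^{-2/3}.
$$
The second factor is integrable in $\tau$. The first one is integrable in $z_2$, because by
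\eqref{arc} the zeros of $|A|-\alpha_3$ on the circle have order at most two.

Finally, by the definition of $J_\nu$,
$$
 \prod_{l=1}^3J_{\nu_l}(2\alpha_lr)=\int_{\TT^3}z^\nu e^{-2ir\operatorname{Im}P}\,d\mu
 =\int_{\TT^3}z^\nu\,\frac{|P|}{P}\,J_1(2r|P|)\,d\mu .
$$
In the last step we replaced $z$ by $\zeta z$, which multiplies both $z^\nu$ and $P$ by $\zeta$,
and averaged over $\zeta\in\TT$. Integrating in $r$ and using \eqref{bessel}, we get
$$
 2\int_0^{r_1}\prod_{l=1}^3J_{\nu_l}(2\alpha_lr)\,dr
 =\int_{\TT^3}\frac{z^\nu}{P}\,\bigl(1-J_0(2r_1|P|)\bigr)\,d\mu .
$$
Letting $r_1\to\infty$ gives the second equality, again by dominated convergence.
\end{proof}

\subsection{Proof of Theorem 1}

We have $M(p^+,p^-)=\sqrt{(t_0+s)(T-t_0-s)}\sim\alpha_3\rho$. The function $z^\nu/P$ is invariant
under $z\mapsto\zeta z$, so in Proposition \ref{limit} we may put $(z_1,z_2,z_3)=(1,w,\zeta)$ and
integrate over $(w,\zeta)\in\TT^2$. Write $A=\alpha_1+\alpha_2w=\alpha_1(1+cw)$. Since
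$\delta_{pq}=\int_{\TT^2}w^{x-y}\zeta^{t-s}\,d\mu$, we obtain
$$
 \lim_{\rho\to\infty}L(p,q)
 =\delta_{pq}-\int_{\TT^2}\frac{\alpha_3\,w^{x-y}\zeta^{t-s+1}}{A+\alpha_3\zeta}\,d\mu
 =\int_{\TT^2}w^{x-y}\zeta^{t-s}\,\frac{A}{A+\alpha_3\zeta}\,d\mu .
$$
Expanding the fraction in a geometric series, we find for $|A|\ne\alpha_3$ that
$$
 \int_\TT\frac{\zeta^{t-s}A}{A+\alpha_3\zeta}\,d\mu(\zeta)=
 \begin{cases}
  \phantom{-}(-A/\alpha_3)^{t-s},& s\ge t\text{ and }|A|>\alpha_3,\\
  -(-A/\alpha_3)^{t-s},& s<t\text{ and }|A|<\alpha_3,\\
  \phantom{-}0,&\text{otherwise}.
 \end{cases}
$$
By \eqref{arc}, up to finitely many points, the set $\{w:|A|>\alpha_3\}$ is the right arc of the
theorem and the set $\{w:|A|<\alpha_3\}$ is the left arc. This includes the cases $|D|\ge1$. On a
counterclockwise arc $d\mu(w)=dw/(2\pi iw)$, and the minus sign in the second line is absorbed by
the clockwise orientation of the left arc. Therefore
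$$
 \lim_{\rho\to\infty}L(p,q)=(-\alpha_1/\alpha_3)^{t-s}\,K(x,s;y,t).
$$

The factor $(-\alpha_1/\alpha_3)^{t-s}$ is a conjugation and cancels in the determinants of
Proposition \ref{det}. So every correlation function converges to the corresponding minor of $K$.
By inclusion--exclusion, the probability of every event depending on finitely many sites converges
as well. The limits are consistent, and thus define a probability measure on subsets of
$\mathbb Z^2$ whose correlation functions are the minors of $K$. \qed

\section{Comments on the answer}

\subsection{Frozen regions}

The limit density of occupied sites is $K(x,t;x,t)=\phi/\pi$. It lies strictly between $0$ and $1$
exactly when $|D|<1$, that is, when $\alpha_1,\alpha_2,\alpha_3$ are the sides of a non-degenerate
triangle. As explained in \cite[Section 4.1]{Gor}, this condition describes the interior of the
inscribed ellipse found by Cohn, Larsen and Propp \cite{CLP}. The ellipse played no role in our
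estimates, because Lemma \ref{factor} looks at one lattice direction at a time.

\subsection{Connection with dimers on the whole plane}

Near the point $(t_0,x_0)$ the entries of $M/\rho$ converge to those of the Kasteleyn operator of
the infinite honeycomb lattice with edge weights $\alpha_1,\alpha_2,\alpha_3$. The Fourier
coefficients of $1/P$ form the inverse of this operator which defines the Gibbs measure with these
weights \cite{Ken,KOS}. So in Kuperberg's matrix, taken in an orthonormal basis, the limit measure
at each point can be read off from the nearby entries. Proposition \ref{limit} says that inversion
commutes with this local limit.

\begin{thebibliography}{99}

\bibitem{Agg} A.~Aggarwal, \emph{Universality for lozenge tiling local statistics}, Ann. of Math.
198 (2023); arXiv:1907.09991.

\bibitem{BKMM} J.~Baik, T.~Kriecherbauer, K.~T.-R.~McLaughlin, P.~D.~Miller, \emph{Discrete
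orthogonal polynomials: asymptotics and applications}, Ann. of Math. Studies 164, Princeton, 2007.

\bibitem{BGR} A.~Borodin, V.~Gorin, E.~M.~Rains, \emph{$q$-Distributions on boxed plane
partitions}, Selecta Math. 16 (2010); arXiv:0905.0679.

\bibitem{BO} A.~Borodin, G.~Olshanski, \emph{Asymptotics of Plancherel-type random partitions},
J. Algebra 313 (2007).

\bibitem{CLP} H.~Cohn, M.~Larsen, J.~Propp, \emph{The shape of a typical boxed plane partition},
New York J. Math. 4 (1998).

\bibitem{DN} J.~Dombrowski, P.~Nevai, \emph{Orthogonal polynomials, measures and recurrence
relations}, SIAM J. Math. Anal. 17 (1986).

\bibitem{Gil} T.~Gilmore, \emph{Inverting the Kasteleyn matrix for holey hexagons},
arXiv:1701.07092.

\bibitem{Gor} V.~Gorin, \emph{Non-intersecting paths and Hahn orthogonal polynomial ensemble},
Funct. Anal. Appl. 42 (2008); arXiv:0708.2349.

\bibitem{Joh} K.~Johansson, \emph{Non-intersecting, simple, symmetric random walks and the extended
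Hahn kernel}, Ann. Inst. Fourier 55 (2005).

\bibitem{Ken} R.~Kenyon, \emph{Local statistics of lattice dimers}, Ann. Inst. H. Poincar\'e
Probab. Statist. 33 (1997).

\bibitem{KOS} R.~Kenyon, A.~Okounkov, S.~Sheffield, \emph{Dimers and amoebae}, Ann. of Math. 163
(2006).

\bibitem{Kup} G.~Kuperberg, \emph{Four symmetry classes of plane partitions under one roof},
J. Combin. Theory Ser. A 75 (1996); arXiv:math/9506225.

\bibitem{OR} A.~Okounkov, N.~Reshetikhin, \emph{Correlation function of Schur process with
application to local geometry of a random 3-dimensional Young diagram}, J. Amer. Math. Soc. 16
(2003).

\bibitem{Pet} L.~Petrov, \emph{Asymptotics of random lozenge tilings via Gelfand--Tsetlin schemes},
Probab. Theory Related Fields 160 (2014); arXiv:1202.3901.

\bibitem{Vil} N.~Ja.~Vilenkin, \emph{Special functions and the theory of group representations},
Amer. Math. Soc., Providence, 1968.

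\end{thebibliography}

\end{document}
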